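\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\term}{\textbf}
\newcommand\seq[1]{\langle #1 \rangle}
\newcommand{\uh}{{\upharpoonright}}
\def\Cantor{2^\omega}
\def\ZF{\mathsf{ZF}}
\def\ZFC{\mathsf{ZFC}}
\def\PSP{\mathsf{PSP}}
\def\LN{\mathsf{LN}}

\begin{document}

\title[A Note on a Theorem of Higuchi and Lutz]{A Note on a Theorem of Higuchi and Lutz: Short Proofs for Partial Orders of Height Two and Height Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higuchi and Lutz showed that, for Borel partial orders and in suitable extensions of $\ZF$, Sacks's embedding conjecture is true at height two and false at height three. We give short proofs of both halves. For height two, one finite extension argument produces a single array of bits, and the embedding is read off from this array by explicit formulas. There is no need to build a Turing independent tree or to construct upper bounds by forcing. For height three, we replace the appeal to the Lutz--Siskind theorem on perfect sets with a direct coding whose decoder is a single recurrence.
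\end{abstract}

\maketitle

\section{Introduction}

Which partial orders can be found inside the Turing degrees? Any such order has size at most continuum and is \term{locally countable}, meaning that only countably many elements lie below any given one. Sacks conjectured that nothing more is required, and proved this under the continuum hypothesis~\cite{Sac63}. A recent preprint of Srinivasan shows that the conjecture is independent of $\ZFC$, already for orders of height three~\cite{Sri26}.

Earlier, Higuchi and Lutz~\cite{HL23} had found a dividing line between heights two and three. If orders and embeddings are required to be Borel, or if the Axiom of Choice is replaced by suitable alternatives, then the conjecture holds at height two and fails at height three. The purpose of this note is to give simpler proofs on both sides of this line. We recover all of Theorems~1.1--1.7 of~\cite{HL23}, with their original hypotheses. The only substantial results we quote are two classical theorems of descriptive set theory, and these are needed only for the Borel versions.

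Let us state the results and say what changes in their proofs. Fuller comparisons with earlier work come after the proofs themselves.

\subsection{Orders of height two}

The \term{height} of a partial order is the largest size of a chain in it, and its \term{first level} is its set of minimal elements. The positive result in $\ZFC$ is due to Higuchi and Lutz and, in an equivalent form, to Kumar and Raghavan~\cite{KR21}.

\begin{restatable}{theorem}{heighttwo}
\label{thm:two}
If $P$ is a locally countable partial order of height two and size continuum, then there is an embedding of $P$ into the Turing degrees.
\end{restatable}

The proof in~\cite{HL23} builds a perfect tree of Turing independent reals, and then runs a forcing construction for each nonminimal element of $P$. We diagonalize just once, before looking at $P$, to obtain one array of bits. Every value of the embedding is then assembled from pieces of that array.

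\subsection{The perfect set obstacle}

The negative results all come from the next theorem. Perfect sets are nonempty by convention.

\begin{restatable}[$\ZF$]{theorem}{obstacle}
\label{thm:obstacle}
Some locally countable partial order $P$ of height three has the following properties. Both $P$ and its first level $P_1$ have size continuum, and there is no embedding $f$ of $P$ into the Turing degrees for which $f(P_1)$ contains the degrees of all members of a perfect set.
\end{restatable}

There is a companion statement about \term{Turing independent} sets, that is, sets of reals in which no member is computable from finitely many of the others.

\begin{restatable}{theorem}{independent}
\label{thm:independent}
Let $A$ be Turing independent, let $A' \subseteq A$ be perfect and let $B$ be countable and dense in $A'$. If each member of $B$ is computable from $x$, then $(A \setminus B) \cup \{x\}$ fails to be Turing independent.
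\end{restatable}

In~\cite{HL23}, the work behind these two theorems is done by a coding theorem quoted from Lutz and Siskind~\cite{LS25}. We prove what is needed from scratch, using a pared-down form of their method.

\subsection{Working without choice}

The principle $\LN$ (\term{Lusin--Novikov Choice}) says that whenever $R \subseteq \Cantor \times \Cantor$ has countable sections, some function assigns to each $x$ a finite or infinite list of the members of $\{y \mid R(x,y)\}$. The principle $\PSP$ (the \term{Perfect Set Principle}) says that each uncountable set of reals has a perfect subset.

\begin{theorem}
\label{thm:zf}
\leavevmode
\begin{enumerate}[(a)]
\item Theorem~\ref{thm:two} is provable in $\ZF + \LN$.
\item In $\ZF + \PSP$, some locally countable partial order of height three and size continuum admits no embedding into the Turing degrees.
\end{enumerate}
\end{theorem}

\subsection{Working with Borel orders}

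A partial order is \term{Borel} if its domain is a Borel subset of $\Cantor$ and its order relation is Borel. A \term{Borel embedding} of such an order $P$ into Turing reducibility is a Borel map $f \colon P \to \Cantor$ with $q \leq_P p \iff f(q) \leq_T f(p)$.

\begin{theorem}
\label{thm:borel}
Among locally countable Borel partial orders,
\begin{enumerate}[(a)]
\item each one of height two has a Borel embedding into Turing reducibility;
\item there is one of height three which has no such embedding.
\end{enumerate}
\end{theorem}

Throughout, a real is an element of $\Cantor$, and $\Phi_0, \Phi_1, \ldots$ is a standard list of the Turing functionals.

\section{One array is enough for height two}

The plan is as follows. We first find an array $u$, with its rows cut into finite blocks, such that copying $u$ on infinitely many blocks prevents column $0$ from being computable from the remaining columns. We then attach to each real $y$ a real $g(y)$ which copies one column of $u$ on each block. To bound $g(x_1), g(x_2), \ldots$, we write these reals in columns $1, 2, \ldots$ and overwrite certain blocks with $u$. Each column will change only finitely, and every other $g(y)$ will copy column $0$ on infinitely many of the overwritten blocks.

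\subsection{The proof in \texorpdfstring{$\ZFC$}{ZFC}}

An \term{array} is a sequence of reals $a = \seq{a_n}_{n \geq 0}$ such that $a_n(i) = 0$ whenever $i < n$. We call $a_n$ its $n^\text{th}$ \term{column} and $\seq{a_n(i)}_{n \geq 0}$ its $i^\text{th}$ \term{row}. The triangular shape ensures that each row has only finitely many possible values. We write $a^+$ for $\bigoplus_{n \geq 1} a_n$.

\begin{lemma}
\label{lem:array}
There are an array $u$ and a partition of $\omega$ into finite intervals $I_0, I_1, \ldots$ with the following property. If an array $a$ agrees with $u$ on all rows in $I_s$ for infinitely many $s$, then $a_0 \nleq_T a^+$.
\end{lemma}

\begin{proof}
Say that a finite initial list of rows $\sigma$ \term{defeats} $e$ if $\Phi_e^{a^+} \neq a_0$ for every array $a$ beginning with $\sigma$. Every $\sigma$ has an extension which defeats $e$. Indeed, suppose $\sigma$ consists of rows $0, \ldots, \ell - 1$ and does not already defeat $e$. Take $a$ beginning with $\sigma$ such that $\Phi_e^{a^+} = a_0$. Keep enough rows of $a$ to include row $\ell$ and preserve the computation $\Phi_e^{a^+}(\ell)$, and flip the bit $a_0(\ell)$.

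Now suppose $I_0, \ldots, I_{s-1}$ have been defined and have union $[0,\ell)$. There are finitely many pairs $(\sigma, e)$ such that $\sigma$ has $\ell$ rows and $e \leq s$. By lengthening $\tau$ for each pair in turn, we obtain a single nonempty list $\tau$ of further rows such that $\sigma^\frown\tau$ defeats $e$ for all these pairs. Let $I_s = [\ell, \ell + |\tau|)$ and let the rows of $u$ in $I_s$ be $\tau$. Any array $a$ which agrees with $u$ on $I_s$ then has $\Phi_e^{a^+} \neq a_0$ for all $e \leq s$.
\end{proof}

No further diagonalization is needed in this section.

\begin{lemma}
\label{lem:bounds}
There are a map $g \colon \Cantor \to \Cantor$ and a map $h$, taking sequences $\bar{x} = \seq{x_n}_{n \geq 1}$ of distinct reals to reals, such that for all $y$ and $\bar{x}$,
\[
    g(y) \leq_T h(\bar{x}) \iff y \in \{x_1, x_2, \ldots\}.
\]
\end{lemma}

\begin{proof}
Fix $u$ and $\seq{I_s}$ as in Lemma~\ref{lem:array}.

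\medskip\noindent\textbf{The map $g$.}
Let $\varphi_0, \varphi_1, \ldots$ list, without repetition, the functions $\Cantor \to \omega$ which depend on only finitely many coordinates. Put
\[
    g(y)(i) = u_{\varphi_s(y)}(i) \qquad \text{for } i \in I_s.
\]

\medskip\noindent\textbf{The map $h$.}
Given $\bar{x}$ and $k \geq 1$, let $m_k$ be the least $m \geq k$ for which the $k+1$ strings $x_1 \uh m, \ldots, x_{k+1} \uh m$ are distinct. Note that $m_k \leq m_{k+1}$. Define $s_k$ by
\[
    \varphi_{s_k}(y) =
    \begin{cases}
        n & \text{if } 1 \leq n \leq k \text{ and } y \uh m_k = x_n \uh m_k,\\
        0 & \text{if there is no such } n.
    \end{cases}
\]
The largest value of this function is $k$, so the numbers $s_k$ are distinct. Let $h(\bar{x}) = \bigoplus_{n \geq 1} a_n$, where
\[
    a_n(i) =
    \begin{cases}
        u_n(i) & \text{if } i < n \text{ or } i \in \bigcup_k I_{s_k},\\
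        g(x_n)(i) & \text{otherwise.}
    \end{cases}
\]

\medskip\noindent\textbf{Verification.}
For $k \geq n$ we have $\varphi_{s_k}(x_n) = n$, so $g(x_n)$ already agrees with $u_n$ on $I_{s_k}$. Thus $g(x_n)$ differs only finitely from $a_n$, and $g(x_n) \leq_T h(\bar{x})$.

Conversely, suppose $g(y) \leq_T h(\bar{x})$. Setting $a_0 = g(y)$ gives an array $a$ with $a_0 \leq_T a^+$, and this array agrees with $u$ on $I_{s_k}$ whenever $\varphi_{s_k}(y) = 0$. By Lemma~\ref{lem:array}, $\varphi_{s_k}(y) \neq 0$ for all large $k$. But if $n = \varphi_{s_k}(y)$ and $n' = \varphi_{s_{k+1}}(y)$ are both nonzero, then
\[
    x_n \uh m_k = y \uh m_k = x_{n'} \uh m_k \quad\text{and}\quad n, n' \leq k+1,
\]
so $n = n'$ by the choice of $m_k$. Hence there is one $n$ with $y \uh m_k = x_n \uh m_k$ for all large $k$. Since $m_k \geq k$, we get $y = x_n$.
\end{proof}

\heighttwo*

\begin{proof}
We may take $P$ to be a set of reals which all begin with $0$. For each $p \in P$, choose a list $p_1, p_2, \ldots$ of the set $\{q \mid q \leq_P p\}$, allowing repetitions. Replace each $p_n$ which repeats an earlier entry by $1^n000\ldots$. The result is a sequence $\bar{x}^p$ of distinct reals, and Lemma~\ref{lem:bounds} gives
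\[
    g(q) \leq_T h(\bar{x}^p) \iff q \leq_P p \qquad \text{for all } p, q \in P.
\]
Let $f(p) = g(p)$ if $p$ is minimal, and let $f(p) = h(\bar{x}^p)$ otherwise. In both cases, $g(p) \leq_T f(p) \leq_T h(\bar{x}^p)$.

If $q <_P p$, then $q$ is minimal and $p$ is not, so $f(q) = g(q) \leq_T h(\bar{x}^p) = f(p)$. If $f(q) \leq_T f(p)$, then $g(q) \leq_T h(\bar{x}^p)$, so $q \leq_P p$. Sending $p$ to the degree of $f(p)$ is therefore an embedding.
\end{proof}

Several ingredients here are classical. Lemma~\ref{lem:array} combines the diagonalization of Kleene and Post~\cite{KP54} with the standard description of meager sets by interval partitions (see~\cite[Section~5]{Bla10}). Indexing the blocks by finite tables is the familiar device for producing independent families of size continuum~\cite{Hau36}. Coding reals into columns up to finite error is how Spector built exact pairs~\cite{Spe56}, and it is also how Higuchi and Lutz build their upper bounds.

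The difference lies in how the finite errors are found. Higuchi and Lutz first construct a perfect tree with Turing independent branches, following Sacks~\cite{Sac61}. For each countable set of branches they then choose the errors by forcing. Each step of the forcing has four cases, the last of which is excluded by a further construction that computes a new branch from finitely many old ones. Kumar and Raghavan instead combine an independent set and families of exact pairs in a recursion of length continuum. In the proof above, the errors are simply copied from $u$. Turing independence is never used, although Lemma~\ref{lem:bounds} shows that the range of $g$ has it.

\subsection{The proof in \texorpdfstring{$\ZF + \LN$}{ZF + LN}}

In Lemma~\ref{lem:array} we can always take the first suitable extension in a fixed enumeration of finite lists of rows, and the maps in Lemma~\ref{lem:bounds} are explicitly defined. So choice was used only to select the lists $p_1, p_2, \ldots$. Applying $\LN$ to the relation $\{(p,q) \mid q \leq_P p\}$ supplies them, once finite lists are padded with copies of $p$. This proves Theorem~\ref{thm:zf}(a).

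\subsection{The proof for Borel orders}

We use the Lusin--Novikov theorem~\cite[Theorem~18.10 and Exercise~18.15]{Kec95}: a Borel relation $R \subseteq \Cantor \times \Cantor$ with countable sections has a Borel domain, on which there are Borel functions $r_n$ with $\{r_n(x) \mid n \geq 1\} = \{y \mid R(x,y)\}$.

When $P$ is Borel, this lets us take each $p_n$ to be a Borel function of $p$. Then $p \mapsto \bar{x}^p$ is Borel, and so is the set $\{p \mid \forall n\; p_n = p\}$ of minimal elements. The map $g$ is continuous. The map $h$ is Borel, since each $s_k$ is a locally constant function of $\bar{x}$. Hence $f$ is Borel, which proves Theorem~\ref{thm:borel}(a).

\section{One recurrence is enough for height three}

Suppose $b$ computes a real $x$, and another real $d$ follows $x$ for a while and then leaves it. Given $b$, $d$ and an index for $x$, we can find the place where this happens. We will code the bits of an arbitrary real into the parities of such places.

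The difficulty is that, after leaving $x$, the real $d$ follows a new $b$-computable real whose index we do not know. Two large numbers are enough to find it: a length which rules out all smaller indices, and then a time by which the correct index has reached that length. So we let three reals take turns. Between consecutive departures of any one of them, the departures of the other two provide the length and the time.

\subsection{Proof of Theorem~\ref{thm:obstacle}}

For distinct reals $x$ and $x'$, let $\Delta(x,x')$ be the least $n$ with $x(n) \neq x'(n)$.

\begin{lemma}[$\ZF$]
\label{lem:coding}
Let $B$ be dense in a perfect set $A$, and let $b$ compute each member of $B$. Then every real $c$ is computable from $b$ together with six members of $A$, not necessarily distinct.
\end{lemma}

\begin{proof}
Let $A^* = \{y \oplus z \mid y, z \in A\}$ and $B^* = \{y \oplus z \mid y, z \in B\}$. Since $B$ has no isolated points, we can change either half of an element of $B^*$ arbitrarily late and stay in $B^*$. Thus, for each $x \in B^*$, the values $\Delta(x,x')$ with $x' \in B^* \setminus \{x\}$ include arbitrarily large numbers of both parities.

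For $x \in B^*$, let $e(x)$ be the least $e$ with $\Phi_e^b = x$. Say that $e$ \term{prints} a string $\sigma$ (within $t$ steps) if $\Phi_e^b(i)$ halts (within $t$ steps) with output $\sigma(i)$ for each $i < |\sigma|$.

\medskip\noindent\textbf{Coding.}
Fix any $x_0, x_1, x_2 \in B^*$ and put $n_{-1} = 0$. At step $k \geq 0$, pick $x_{k+3} \in B^* \setminus \{x_k\}$ so that $n_k = \Delta(x_k, x_{k+3})$ is congruent to $c(k)$ modulo $2$ and is large enough that
\begin{enumerate}[(i)]
    \item $n_k > n_{k-1}$;
    \item no $e < e(x_{k+2})$ prints $x_{k+2} \uh n_k$;
    \item $e(x_{k+1})$ prints $x_{k+1} \uh n_{k-1}$ within $n_k$ steps.
\end{enumerate}
Each condition holds for all sufficiently large $n_k$. For (ii), this is because an index which prints every initial segment of a real computes that real. To avoid choice, take the suitable $x_{k+3}$ for which $e(x_{k+3})$ is least.

By (i), the sequence $x_k, x_{k+3}, x_{k+6}, \ldots$ converges to a real $d_k$, and
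\[
    \Delta(x_k, d_k) = n_k.
\]
The real $d_k$ depends only on $k$ modulo $3$, and it belongs to the closed set $A^*$.

\medskip\noindent\textbf{Decoding.}
Since $n_k < n_{k+2}$, we have $d_{k+2} \uh n_k = x_{k+2} \uh n_k$. By (ii) at step $k$ and (iii) at step $k+1$, the least index which prints this string within $n_{k+1}$ steps is $e(x_{k+2})$. Therefore, for every $k \geq 0$,
\[
    n_{k+2} = \Delta(\Phi_e^b, d_{k+2}), \quad\text{where $e$ is least that prints $d_{k+2} \uh n_k$ within $n_{k+1}$ steps.}
\]
Starting from $n_0$ and $n_1$, this recurrence computes the sequence $\seq{n_k}$, and hence $c$, from $b \oplus d_0 \oplus d_1 \oplus d_2$. Finally, each of $d_0, d_1, d_2$ is the join of two members of $A$.
\end{proof}

\obstacle*

\begin{proof}
Let $P$ be the disjoint union of
\[
    P_1 = \Cantor, \qquad P_2 = (P_1)^\omega, \qquad P_3 = P_2 \times P_2,
\]
with the least partial order that puts each sequence in $P_2$ and each pair in $P_3$ above its entries. These three sets have size continuum, the first level is $P_1$ and the height is three. The order is locally countable, because the predecessors of a pair $(s,t)$ are just $s$, $t$ and their entries.

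Suppose that $f$ embeds $P$ into the Turing degrees and that $A$ is a perfect set whose members all have degree in $f(P_1)$. For $y \in A$, let $p_y$ be the unique element of $P_1$ which $f$ sends to the degree of $y$. By taking the leftmost point of $A$ in each basic open set that meets $A$, we get a dense subset $B = \{y_0, y_1, \ldots\}$ of $A$. Let $s = \seq{p_{y_n}}_n \in P_2$ and let $b$ have degree $f(s)$. Then $b$ computes each member of $B$.

Take a real $c$ of degree strictly above $f(s,s)$. By Lemma~\ref{lem:coding}, there are $z_1, \ldots, z_6 \in A$ with $c \leq_T b \oplus z_1 \oplus \cdots \oplus z_6$. Let $t \in P_2$ have $p_{z_1}, \ldots, p_{z_6}$ among its entries. Then $f(s,t)$ is at least the degree of $c$, so $f(s,s) < f(s,t)$. This is impossible, since $(s,s)$ is maximal in $P$.
\end{proof}

The order $P$ is a trimmed version of the one in~\cite{HL23}, and a similar order appears in~\cite{Sri26}. Coding by the places where a branch leaves the members of a dense set is due to Groszek and Slaman~\cite{GS98}, whose decoder is given a uniform list of reals containing the dense set. Lutz and Siskind~\cite[Theorem~4.3]{LS25} removed the uniformity. The idea of letting further disagreements tell the decoder how far to look and how long to wait comes from their work; see also the helper reals in~\cite{Lut23}. A cycle through three groups of oracles occurs in Srinivasan's more elaborate coding for the Sacks model~\cite{Sri26}. Yu~\cite[Section~3]{Yu26} deals with non-uniformity in another way, by applying the Groszek--Slaman lemma twice and linking the two applications with theorems of Martin and Jockusch on high degrees.

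What Lemma~\ref{lem:coding} contributes is economy. A single number $n_k$ serves as a bit of the message, a length for one real and a time for another. As a result there is only one kind of step, consisting of one choice, and no jumps or domination arguments are involved. The price is that we use six members of $A$ where Lutz and Siskind use four, which affects none of the theorems proved here.

\subsection{The proof in \texorpdfstring{$\ZF + \PSP$}{ZF + PSP}}

Suppose $f$ embeds the order $P$ above into the Turing degrees, and let $X$ be the set of reals with degree in $f(P_1)$. Since $f$ is injective, $X$ maps onto $P_1 = \Cantor$, so $X$ is uncountable. By $\PSP$ it has a perfect subset, contrary to Theorem~\ref{thm:obstacle}. This proves Theorem~\ref{thm:zf}(b).

\subsection{The proof for Borel orders}

Each of $P_1$, $P_2$ and $P_3$ is homeomorphic to $\Cantor$, so we may identify them with disjoint clopen subsets of $\Cantor$. The order on $P$ is then Borel, being defined by a countable disjunction of equalities between entries.

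If $f$ were a Borel embedding of $P$ into Turing reducibility, then $f$ would be injective and $f(P_1)$ would be an uncountable analytic set. Every such set has a perfect subset~\cite[Exercise~14.13]{Kec95}. Passing to degrees, we again contradict Theorem~\ref{thm:obstacle}. This proves Theorem~\ref{thm:borel}(b).

\subsection{Turing independent sets}

The remaining theorem follows from the coding lemma just as it does in~\cite{HL23}.

\independent*

\begin{proof}
Pick $c \in A' \setminus (B \cup \{x\})$ and a clopen set $U$ which meets $A'$ and omits $c$. The set $A' \cap U$ is perfect and $B \cap U$ is dense in it. By Lemma~\ref{lem:coding}, $c$ is computable from $x$ and finitely many members of $A' \cap U$. Those which lie in $B$ can be dropped, since $x$ computes them. So $c$ is computable from finitely many other members of $(A \setminus B) \cup \{x\}$.
\end{proof}

\begin{thebibliography}{Hau36}

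\bibitem[Bla10]{Bla10}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[GS98]{GS98}
M.~J. Groszek and T.~A. Slaman, \emph{A basis theorem for perfect sets}, Bull. Symbolic Logic \textbf{4} (1998), 204--209.

\bibitem[Hau36]{Hau36}
F.~Hausdorff, \emph{\"Uber zwei S\"atze von G.~Fichtenholz und L.~Kantorovitch}, Studia Math. \textbf{6} (1936), 18--19.

\bibitem[HL23]{HL23}
K.~Higuchi and P.~Lutz, \emph{A note on a conjecture of Sacks: it is harder to embed height three partial orders than height two partial orders}, arXiv:2309.01876, 2023.

\bibitem[Kec95]{Kec95}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[KP54]{KP54}
S.~C. Kleene and E.~L. Post, \emph{The upper semi-lattice of degrees of recursive unsolvability}, Ann. of Math. (2) \textbf{59} (1954), 379--407.

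\bibitem[KR21]{KR21}
A.~Kumar and D.~Raghavan, \emph{Separating families and order dimension of Turing degrees}, Ann. Pure Appl. Logic \textbf{172} (2021).

\bibitem[LS25]{LS25}
P.~Lutz and B.~Siskind, \emph{Part 1 of Martin's Conjecture for order-preserving and measure-preserving functions}, J. Amer. Math. Soc. \textbf{38} (2025), 319--367. Numbering as in arXiv:2305.19646v3.

\bibitem[Lut23]{Lut23}
P.~Lutz, \emph{Martin's conjecture for regressive functions on the hyperarithmetic degrees}, arXiv:2306.05746, 2023.

\bibitem[Sac61]{Sac61}
G.~E. Sacks, \emph{On suborderings of degrees of recursive unsolvability}, Z. Math. Logik Grundlagen Math. \textbf{7} (1961), 46--56.

\bibitem[Sac63]{Sac63}
G.~E. Sacks, \emph{Degrees of Unsolvability}, Annals of Mathematics Studies 55, Princeton University Press, 1963.

\bibitem[Spe56]{Spe56}
C.~Spector, \emph{On degrees of recursive unsolvability}, Ann. of Math. (2) \textbf{64} (1956), 581--592.

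\bibitem[Sri26]{Sri26}
K.~Srinivasan, \emph{Sacks's embedding conjecture is independent of ZFC}, arXiv:2612.23456, 2026.

\bibitem[Yu26]{Yu26}
L.~Yu, \emph{Order-preserving maps of the Turing degrees: regularity and consistency strength}, arXiv:2610.14548, 2026.

\end{thebibliography}

\end{document}
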